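\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{rem}[example]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[example]{Definition}
\theoremstyle{plain}
\newtheorem{prop}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thm}[example]{Theorem}

\DeclareMathOperator{\image}{image}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\longto}[1][]{\stackrel{#1}{\longrightarrow}}

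\begin{document}

\title[Splitting type of instanton bundles]{Symplectic instanton bundles on $\bbP^5$\\ have trivial splitting type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okonek and Spindler required their instanton bundles on $\bbP^{2n+1}$ to be trivial on a general line.
On $\bbP^3$, this holds automatically by the Grauert-M\"ulich theorem.
We prove that it also holds automatically for symplectic instanton bundles on $\bbP^5$, whatever their charge.
Consequently, all these bundles come from ADHM data, and the moduli space of symplectic instanton bundles on $\bbP^5$ in the original sense is affine.
\end{abstract}

\maketitle

\section{Introduction}

The Penrose transformation turns Yang-Mills instantons on $S^4$ into vector bundles of rank $2$ on $\bbP^3$, which can be written down in terms of monads \cite{ADHM}.
There is an analogue on the quaternionic projective space $\bbH\bbP^n$ \cite{salamon, CGK}, leading to symplectic vector bundles of rank $2n$ on $\bbP^{2n+1}$.
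All bundles obtained in this way are trivial on the twistor lines.

When Okonek and Spindler \cite{OS} defined mathematical instanton bundles on $\bbP^{2n+1}$, they added two requirements to the cohomological conditions that produce the monad.
The bundle should be simple, and it should have \emph{trivial splitting type}, i.e.\ be trivial on a general line.
Ancona and Ottaviani \cite{AO} showed that the first requirement is superfluous.
The status of the second one has remained unclear. Ottaviani and Trautmann \cite[1.1]{OT} remark that it seems to be independent of the others.
It is imposed in \cite{CHMS, CJMM}, and omitted in \cite{CO, hoffmann}, so these papers deal with moduli spaces which are a priori different.

Trivial splitting type is known for all instanton bundles on $\bbP^3$, by the theorem of Grauert and M\"ulich \cite{GM, barth}.
For $n \geq 2$, it is known for some explicit families, such as the special instanton bundles \cite[Proposition 4.5]{ST} and Ottaviani's 't Hooft bundles; cf.\ \cite[Section 3]{CHMS}.
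Instanton bundles on $\bbP^5$ are stable \cite{AO}, but Spindler's extension \cite{spindler} of the Grauert-M\"ulich theorem still allows them the splitting type $(1,0,0,-1)$.

Our main result, Theorem \ref{mainthm}, rules out this possibility in the symplectic case: every symplectic instanton bundle on $\bbP^5$, of any charge $k$, has trivial splitting type.
It follows that its jumping lines form a hypersurface of degree $k$, and that its monad can be brought into ADHM normal form.
It also follows that the theorem of Costa and Ottaviani \cite{CO} on affine moduli spaces applies on $\bbP^5$ to the symplectic instanton bundles of Okonek and Spindler.
This is only a partial answer to the general question. We settle neither the case $n \geq 3$ nor the non-symplectic case; Remark \ref{rem:limits} explains where the argument stops.

For the proof, suppose that the bundle $E$ contains $\calO(1)$ on a general line. As the line turns around a point $x$, this subbundle traces out a Legendrian curve in $\bbP(E_x) \cong \bbP^3$, of degree $d \geq 3$.
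A degeneration argument in the spirit of Mori's bend and break \cite{mori} then produces a large family of lines on which $E$ contains $\calO(d+1)$.
On the other hand, we show that $E$ cannot contain $\calO(5)$ on so many lines.
Here we use the classical method for bounding splitting types \cite{spindler, FHS, OSS}; see \cite{PRT} for a recent version.
Since the lines in question through a point need not form a connected family, we replace the usual descent step by Kawamata-Viehweg vanishing on a cone.

This leaves the twisted cubic, $d = 3$. In that case an elementary transform of $E$ along a hyperplane is, up to twist, the symmetric cube of a vector bundle of rank $2$.
A local Lefschetz argument in the style of \cite{SGA2, horrocks} shows that the transform has no singularities, and Chern classes then give a contradiction.

Section \ref{sec:instantons} fixes the definitions and draws two consequences from the monad.
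Section \ref{sec:families} bounds the splitting type along families of lines that cover the projective space.
The Legendrian curves are studied in Section \ref{sec:legendrian}, and Section \ref{sec:trivial} contains the proof of Theorem \ref{mainthm}.

\section{Mathematical instanton bundles} \label{sec:instantons}

This section collects what we need about instanton bundles and their monads.

The ground field is $\bbC$. Projective spaces and bundles parameterize one-dimensional subspaces. We fix a vector space $V$ of dimension $2n+2$ with $n \geq 1$, and put
\begin{equation*}
  \bbP := \bbP(V) \cong \bbP^{2n+1}.
\end{equation*}
Let $G$ be the Grassmannian of lines in $\bbP$. It has dimension $4n$.

\begin{defn}
  Let $k \geq 1$. A \emph{$k$-instanton bundle} is the cohomology $E = \ker(\beta)/\image(\alpha)$ of a complex
  \begin{equation} \label{eq:monad}
    0 \longto H \otimes \calO_{\bbP}(-1) \longto[\alpha] W \otimes \calO_{\bbP} \longto[\beta] H' \otimes \calO_{\bbP}(1) \longto 0
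  \end{equation}
  with $\dim H = \dim H' = k$ and $\dim W = 2n+2k$, in which $\alpha$ is injective at every point and $\beta$ is surjective.
  It is \emph{symplectic} if it carries an everywhere nondegenerate alternating form $\omega: \Lambda^2 E \to \calO_{\bbP}$.
\end{defn}
Such a bundle has rank $2n$ and Chern polynomial $(1-h^2)^{-k}$. In particular, $c_1(E) = 0$, and $c_2(E)$ is the \emph{charge} $k$.
The equivalence with the definition by natural cohomology is explained in \cite[Proposition 2.4]{hoffmann}.

\begin{defn}
  The \emph{splitting type} of $E$ on a line $\ell \subseteq \bbP$ is the sequence of integers $a_1 \geq \ldots \geq a_{2n}$ with $E|_{\ell} \cong \bigoplus_i \calO_{\ell}(a_i)$.
  If some $a_i$ is nonzero, then $\ell$ is a \emph{jumping line}. We say that $E$ has \emph{trivial splitting type} if not every line is a jumping line.
\end{defn}

In this section and the next, $E$ is any $k$-instanton bundle on $\bbP$. It is a subbundle of the vector bundle $\calC := \coker(\alpha)$.
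The following lemma is a variant of the computations with exterior powers in \cite{AO, CO}.

\begin{lemma} \label{lemma:vanishing}
  Let $Z$ be a smooth connected projective variety, and let $f: Z \to \bbP$ be generically finite onto its image. Then
  \begin{equation*}
    H^0 \big( Z, f^*( \Lambda^j E \otimes \calO_{\bbP}(-m)) \big) = 0 \qquad\text{for $m \geq 1$ and $1 \leq j < \dim Z$.}
  \end{equation*}
\end{lemma}
\begin{proof}
  It suffices to prove this for $\calC$ instead of $E$. The bundle $\Lambda^j \calC$ has a left resolution whose $i$th term is
  \begin{equation*}
    S^i H \otimes \Lambda^{j-i} W \otimes \calO_{\bbP}(-i), \qquad 0 \leq i \leq j.
  \end{equation*}
  It consists of vector bundles, so its pullback to $Z$ is still exact. The line bundle $f^* \calO_{\bbP}(1)$ is nef and big.
  The Kawamata-Viehweg theorem \cite[Theorem 4.3.1]{lazarsfeld} says that the inverse of a nef and big line bundle has no cohomology in degrees below $\dim Z$.
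  Hence $H^i( Z, f^* \calO_{\bbP}(-m-i)) = 0$ for $0 \leq i \leq j$, and the claim follows.
\end{proof}
\begin{rem} \label{rem:semistable}
  For $Z = \bbP$, the lemma shows that no nonzero subsheaf of $E$ has positive first Chern class.
\end{rem}

Every $v \in V$ yields linear maps $\alpha(v): H \to W$ and $\beta(v): W \to H'$. The product $\beta(v)\alpha(w)$ is alternating in $v$ and $w$, because \eqref{eq:monad} is a complex.
Let the line $\ell \subseteq \bbP$ be spanned by $v, w \in V$. Given $h \in H$ and $0 \neq u \in \langle v, w \rangle$, we put
\begin{equation} \label{eq:s_h}
  s_h(u) := \alpha(u') h \bmod \alpha(u) H, \quad\text{where $u' \in \langle v, w \rangle$ and $u \wedge u' = v \wedge w$.}
\end{equation}
This does not depend on the choice of $u'$, and it is homogeneous of degree $-1$ in $u$. So $s_h$ is a section of $\calC(-1)|_{\ell}$.

\begin{lemma} \label{lemma:sections}
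  The map $h \mapsto s_h$ restricts to an isomorphism
  \begin{equation*}
    \ker \big( \beta(v) \alpha(w): H \to H' \big) \longto[\sim] H^0( \ell, E(-1)).
  \end{equation*}
\end{lemma}
\begin{proof}
  The connecting map $H^0( \ell, \calC(-1)) \to H \otimes H^1( \ell, \calO(-2))$ is bijective.
  Write $u = av + bw$, and take $u' = w/a$ and $u' = -v/b$ on the two standard charts.
  These differ by $u/(ab)$, so the connecting map sends $s_h$ to the class of the cocycle $h/(ab)$.
  Thus $h \mapsto s_h$ identifies $H$ with $H^0( \ell, \calC(-1))$.
  The section $s_h$ lies in $E(-1)$ if and only if $\beta(u) \alpha(u') h = \beta(v) \alpha(w) h$ vanishes.
\end{proof}

\section{Families of jumping lines} \label{sec:families}

In this section, we prove a theorem of Grauert-M\"ulich type for lines which are special, but still pass through a general point.

\begin{defn}
  A closed irreducible subvariety $J \subseteq G$ is a \emph{covering family} if every point of $\bbP$ lies on some line $\ell \in J$.
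\end{defn}
Let $J$ be a covering family of codimension $c$ in $G$, and let $a_1 \geq \ldots \geq a_{2n}$ be the splitting type of $E$ on its general member.
Choose a projective resolution of singularities $\tilde{J} \to J$. The universal line gives us morphisms
\begin{equation*}
  \tilde{J} \stackrel{q}{\longleftarrow} I \longto[p] \bbP.
\end{equation*}
Here $q$ is a $\bbP^1$-bundle, and the general fiber of $p$ is smooth of pure dimension $2n-c$.
Let $J^0 \subseteq \tilde{J}$ be a dense open subset which maps isomorphically onto an open subset of $J$, and on which the splitting type is constant. Put $I^0 := q^{-1}( J^0)$.

Let $T \subseteq T_I$ be the kernel of $dp$. Sections of $p^* E$ can be differentiated along $T$, by the rule $\nabla_{\xi}( g \cdot p^* e) := \xi(g) \cdot p^* e$.
So each subbundle $\calS \subseteq p^* E$ over $I^0$ has a \emph{second fundamental form}, namely the $\calO$-linear map
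\begin{equation*}
  \sigma_{\calS}: T \otimes \calS \longto p^* E/\calS, \qquad \xi \otimes s \longmapsto \nabla_{\xi} s \bmod \calS.
\end{equation*}
Over a general point $x \in \bbP$, this is the differential of the map from $I^0 \cap p^{-1}(x)$ to the Grassmannian of $E_x$ given by $\calS$.

\begin{lemma} \label{lemma:T}
  For general $\ell \in J^0$, the restriction of $T$ to $q^{-1}( \ell) \cong \ell$ is a direct sum of $2n-c$ line bundles with degrees between $-c-1$ and $-1$.
\end{lemma}
\begin{proof}
  The quotient $T_I/T$ is torsion-free, so $T$ is a subbundle outside a subset of codimension $\geq 2$.
  A general $\ell$ avoids this subset, and $dp$ is surjective at its general point.
  Since $p$ embeds $\ell$, it follows that $T|_{\ell}$ is the kernel of the map of normal bundles
  \begin{equation*}
    T_{\ell} J \otimes \calO_{\ell} \longto N_{\ell/\bbP} \cong \calO_{\ell}(1)^{2n}.
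  \end{equation*}
  This is the evaluation map of the subspace $T_{\ell} J \subseteq H^0( N_{\ell/\bbP})$.
  Hence $T|_{\ell}$ has no nonzero sections, so its summands have degree $\leq -1$.
  The image has rank $2n$ and therefore degree $\leq 2n$. Thus $T|_{\ell}$ has rank $2n-c$ and degree $\geq -2n$.
  Each summand consequently has degree at least $-2n + (2n-c-1) = -c-1$.
\end{proof}

\begin{prop} \label{prop:gap}
  If $1 \leq j < 2n$ and $j \leq 2n-c$, then $a_j - a_{j+1} \leq c+1$.
\end{prop}
\begin{proof}
  Assume $a_j - a_{j+1} \geq c+2$. Over $I^0$, the relative Harder-Narasimhan filtration contains a subbundle $\calS \subseteq p^* E$ which restricts to $\bigoplus_{i \leq j} \calO(a_i)$ on each line.
  Its degree $m := a_1 + \ldots + a_j$ is positive, because $c_1(E) = 0$.
  On a general line, all summands of $T \otimes \calS$ have degree at least $a_j - c - 1 > a_{j+1}$, by Lemma \ref{lemma:T}. This forces $\sigma_{\calS} = 0$.

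  Extend $\Lambda^j \calS$ to a saturated subsheaf $\calN \subseteq p^* \Lambda^j E$ on all of $I$.
  Then $\calN$ is invertible, and the inclusion vanishes only on a closed subset $\Sigma \subseteq I$ of codimension $\geq 2$.
  Let $X$ be a connected component of $p^{-1}(x)$ for a general point $x \in \bbP$.
  It is smooth and projective of dimension $2n-c$, it meets $I^0$, and $X \cap \Sigma$ has codimension $\geq 2$ in $X$.

  As $\sigma_{\calS} = 0$, the fibers of $\calS$ over $X \cap I^0$ are all the same subspace of $E_x$.
  So the map $\calN|_X \to \Lambda^j E_x \otimes \calO_X$ factors through a constant line.
  The resulting map $\calN|_X \to \calO_X$ vanishes at most on $X \cap \Sigma$, and hence nowhere. Thus $\calN|_X$ is trivial.

  Now consider the $\bbP^1$-bundle
  \begin{equation*}
    Z := X \times_{\tilde{J}} I \longto X,
  \end{equation*}
  and the map $f: Z \to \bbP$ induced by $p$. It contracts the diagonal section to $x$.
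  It is generically injective, because the points of $X \cap I^0$ correspond to distinct lines through $x$.
  The pullback of $\calN \otimes p^* \calO_{\bbP}(-m)$ to $Z$ is trivial on the fibers over $X$ and on the diagonal section, so it is trivial.
  We obtain a nonzero map $f^* \calO_{\bbP}(m) \to f^* \Lambda^j E$. Since $\dim Z = 2n-c+1 > j$, this contradicts Lemma \ref{lemma:vanishing}.
\end{proof}

\begin{cor} \label{cor:gap}
  Let $E$ be a symplectic instanton bundle on $\bbP^5$.
  \begin{itemize}
   \item[i)] Its splitting type on a general line is $(0,0,0,0)$ or $(1,0,0,-1)$.
   \item[ii)] If $J$ is a covering family of codimension $c \leq 2$, then $a_1 \leq 4$.
  \end{itemize}
\end{cor}
\begin{proof}
  As $E$ is self-dual, we have $a_3 = -a_2$ and $a_4 = -a_1$.
  For $c \leq 2$, the proposition applies to $j = 1$ and $j = 2$. It gives $a_1 - a_2 \leq c+1$ and $2 a_2 \leq c+1$.
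\end{proof}

\section{Legendrian curves} \label{sec:legendrian}

Throughout this section, $\bbP = \bbP^5$, and $E$ is a symplectic instanton bundle with splitting type $(1,0,0,-1)$ on a general line.
We attach to $E$ a family of space curves, and bound their degree from below.

We use the notation of Section \ref{sec:families} for $J = G$. So $p: I \to \bbP$ is a $\bbP^4$-bundle, and $T$ restricts to $\calO(-1)^4$ on every line.
Let $\calL \subseteq p^* E$ be the line subbundle over $I^0$ which restricts to $\calO(1)$ on each line $\ell \in G^0$.
On these lines, we have
\begin{equation*}
  T \otimes \calL \cong \calO^4, \qquad \calL^{\perp}/\calL \cong \calO^2, \qquad p^* E/\calL^{\perp} \cong \calO(-1).
\end{equation*}
Therefore $\sigma_{\calL}$ takes values in $\calL^{\perp}/\calL$, and is given by a constant matrix on each line.
After shrinking $G^0$, we may assume that $\sigma_{\calL}$ has constant rank $r$. Its image is then $\calM/\calL$ for a subbundle
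\begin{equation*}
  \calL \subseteq \calM \subseteq \calL^{\perp}
\end{equation*}
of rank $r+1$, which has degree $1$ on each line.

The subbundle $\calL$ defines a morphism $\varphi: I^0 \to \bbP(E)$ over $\bbP$. Let
\begin{equation*}
  Y \subseteq \bbP(E)
\end{equation*}
be the closure of its image, and let $Y_x \subseteq \bbP(E_x)$ be the reduced fiber of $Y$ over $x \in \bbP$.
For general $x$, this fiber is the closure of $\varphi( I^0 \cap p^{-1}(x))$, so it is irreducible of dimension $r$.
If $\varphi( x, \ell)$ is a smooth point of $Y_x$, then the fiber of $\calM$ at $(x, \ell)$ is the corresponding tangent space of the affine cone over $Y_x$.

\begin{lemma} \label{lemma:curve}
  For general $x$, the variety $Y_x$ is a curve not contained in any plane.
\end{lemma}
\begin{proof}
  The inclusion $\calM \subseteq \calL^{\perp}$ says that the $1$-form $\omega( e, de)$ on $E_x$ vanishes on the smooth part of the cone over $Y_x$.
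  Its exterior derivative is a nonzero multiple of $\omega$. Hence the tangent spaces of this cone are isotropic, and $r \leq 1$.

  Suppose that $Y_x$ is a point or a line for general $x$. Then the fiber of $\calM$ at $(x, \ell)$ depends only on $x$.
  So $\calM$ agrees generically with the pullback of a saturated subsheaf of $E$.
  This subsheaf is a subbundle along a general line, where it coincides with $\calM$. Thus its first Chern class is $1$, contradicting Remark \ref{rem:semistable}.

  So $Y_x$ is a curve, but not a line. Suppose that it lies in a plane $\bbP( u^{\perp})$ with $0 \neq u \in E_x$, and let $t \mapsto e(t) \in u^{\perp}$ be a local parameterization.
  Since $\omega( e, e') = 0$, the images of $e$ and $e'$ in the symplectic plane $u^{\perp}/\bbC u$ are linearly dependent.
  The projection of $Y_x$ from $[u]$ is therefore constant, and $Y_x$ is a line after all.
\end{proof}

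Thus $r = 1$, and $\calM$ is a Lagrangian subbundle. Curves in $\bbP^3$ whose tangent lines are Lagrangian are called \emph{Legendrian}; cf.\ \cite{bryant}.
The twisted cubic is one of them. The next lemma will serve to exclude it.

Let $R := \bbC[[t, u_1, u_2]]$ and $R_0 := R/tR$. Let $U$ and $U_0 \subseteq U$ be their punctured spectra.
We use the following standard facts; cf.\ \cite{horrocks}.
Vector bundles on $U_0$ and line bundles on $U$ are trivial. We have $H^1( U, \calO) = 0$.
For every vector bundle $\calF$ on $U$, the $R$-module $H^0( U, \calF)$ is finitely generated, and $H^1( U, \calF)$ has finite length.

\begin{lemma} \label{lemma:local}
  Let $\calM_0 \subseteq \calO_{U_0}^4$ be a subbundle of rank $2$, with quotient $\calQ$. Suppose that
  \begin{equation*}
    E' := \ker( \calO_U^4 \longto \calQ)
  \end{equation*}
  is isomorphic to $S^3 \calF$ for a vector bundle $\calF$ of rank $2$ on $U$. Then $H^0( U_0, \calM_0)$ is a direct summand of $R_0^4$.
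\end{lemma}
\begin{proof}
  Fix compatible trivializations of $\det \calF$ and of $\calF|_{U_0}$.
  A section $f$ of $S^i \calF$ over $U$ then restricts on $U_0$ to a binary form of degree $i$ with coefficients in $R_0$.
  Let $\bar{f}$ denote the complex binary form obtained from it by reduction modulo the maximal ideal.

  We claim that if $f \in H^0( U, S^3 \calF)$, and $\lambda$ is a simple linear factor of $\bar{f}$, then $\lambda = \bar{l}$ for some $l \in H^0( U, \calF)$.
  To see this, consider the map of total spaces
  \begin{equation*}
    \mu: \calF \oplus S^2 \calF \longto S^3 \calF \oplus \calO, \qquad (l, g) \longmapsto \big( l g, \operatorname{Res}( l, g) \big).
  \end{equation*}
  It is \'etale wherever the resultant is nonzero. Indeed, the differential of the first component has kernel $\bbC \cdot (l, -g)$ there, and the derivative of the resultant in this direction is $\operatorname{Res}( l, g)$.
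  Put $\rho := \operatorname{Res}( \lambda, \bar{f}/\lambda) \in \bbC^*$.
  By Hensel's lemma for $R_0$, the equation $\mu( l, g) = (f, \rho)$ has a solution over $U_0$ which reduces to $( \lambda, \bar{f}/\lambda)$.
  As $\mu$ is \'etale, this solution extends uniquely to all infinitesimal neighborhoods of $U_0$ in $U$. It yields an element of
  \begin{equation*}
    \varprojlim\nolimits_i H^0( U, \calF/t^i \calF).
  \end{equation*}
  Now we have exact sequences
  \begin{equation*}
    0 \longto H^0( U, \calF)/t^i \longto H^0( U, \calF/t^i \calF) \longto H^1( U, \calF).
  \end{equation*}
  The transition maps on the right are multiplication by $t$, which is nilpotent on $H^1( U, \calF)$.
  So the inverse limit is the $t$-adic completion of $H^0( U, \calF)$, which is $H^0( U, \calF)$ itself. This proves the claim.

  The sections of $E'$ are the elements of $R^4$ whose image in $R_0^4$ lies in the free module $H^0( U_0, \calM_0)$.
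  Choose two sections $f_1, f_2$ which map to a basis of that module.
  This map factors through an $R_0$-linear map on $H^0( U_0, E'|_{U_0})$, so the binary cubics $\bar{f}_1$ and $\bar{f}_2$ are linearly independent.
  After removing their common factor, they define a nonconstant map $\bbP^1 \to \bbP^1$.
  Hence all but finitely many points of $\bbP^1$ are simple roots of some linear combination of $\bar{f}_1$ and $\bar{f}_2$.

  The claim thus provides $l_1, l_2 \in H^0( U, \calF)$ with $\bar{l}_1, \bar{l}_2$ linearly independent. Then $l_1 \wedge l_2 \in R$ is a unit, so $\calF$ and $E'$ are trivial.
  It follows that $H^1( U, E') = 0$. Therefore $R_0^4$ surjects onto the free module $H^0( U_0, \calQ)$, and the kernel $H^0( U_0, \calM_0)$ is a direct summand.
\end{proof}

\begin{prop} \label{prop:degree}
  For general $x$, the curve $Y_x$ has degree at least $4$.
\end{prop}
\begin{proof}
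  Otherwise $Y_x$ is a twisted cubic for general $x$, by Lemma \ref{lemma:curve}. We derive a contradiction in four steps.

  1.) \emph{The flexes lie over a hyperplane.}
  Let $K \subseteq T$ be the tangent bundle along the fibers of $\varphi$. Then $T/K \cong \sHom( \calL, \calM/\calL)$ has degree $-1$ on each line in $G^0$.
  The form $\sigma_{\calM}$ vanishes on $T \otimes \calL$ by the definition of $\calM$.
  It vanishes on $K \otimes \calM$, because $\calM$ is constant along the fibers of $\varphi$ over a general $x$.
  It takes values in $\calL^{\perp}/\calM$, because
  \begin{equation*}
    \omega( \nabla_{\xi} m, e) = - \omega( m, \nabla_{\xi} e) = 0
  \end{equation*}
  for local sections $m$ of $\calM$ and $e$ of $\calL$. So $\sigma_{\calM}$ amounts to a section $\tau$ of the line bundle
  \begin{equation*}
    \sHom \big( T/K \otimes \calM/\calL, \, \calL^{\perp}/\calM \big),
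  \end{equation*}
  which has degree $1$ on each line in $G^0$.

  A twisted cubic has no flexes. Hence the zero divisor $D \subseteq I^0$ of $\tau$ does not dominate $\bbP$.
  Since $p$ is smooth with irreducible fibers, $D$ is the pullback of an effective divisor on $\bbP$.
  Restricting to a general line, we see that this divisor is a hyperplane $\Pi$.

  Along $D$, we have $\sigma_{\calM} = 0$, so $\calM$ is constant on the fibers of $D \to \Pi$.
  It therefore descends to a Lagrangian subbundle $\calM_0$ of $E$ over the dense open subset $\Pi \cap p( I^0)$ of $\Pi$.
  Choose a section $\nu$ of some twist of $\Lambda^2 E|_{\Pi}$ which generically spans $\Lambda^2 \calM_0$, and whose zero locus $\Sigma$ has codimension $\geq 2$ in $\Pi$.
  Then $\Sigma$ does not meet $p( I^0)$, and $\calM_0$ extends to a Lagrangian subbundle over $\Pi \setminus \Sigma$.

  2.) \emph{An elementary transform is a symmetric cube.}
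  Over $\bbP \setminus \Sigma$, we form the vector bundle
  \begin{equation*}
    E' := \ker \big( E \longto E|_{\Pi}/\calM_0 \big).
  \end{equation*}
  Let $(x, \ell) \in I^0$, and let $t$ be an equation for $\Pi$ near $x$; it is a unit if $x \notin \Pi$. Near $(x, \ell)$, we have $p^* E' = \calM + t \cdot p^* E$.
  Choose local sections $e$, $\xi$ and $e_2$ which generate $\calL$, $T/K$ and $\calL^{\perp}/\calM$, and write $\nabla = \nabla_{\xi}$.
  Then $e, \nabla e$ is a basis of $\calM$. Moreover, $\nabla e_2$ generates $p^* E/\calL^{\perp}$, because $\omega( \nabla e_2, e) = -\omega( e_2, \nabla e)$ is a unit.
  By step 1.), we can rescale $e_2$ such that $\nabla^2 e \equiv t e_2$ modulo $\calM$. As $\xi(t) = 0$, this implies
  \begin{equation*}
    \nabla^3 e \equiv t \nabla e_2 \mod \calM + \calO \cdot t e_2.
  \end{equation*}
  So $e, \nabla e, \nabla^2 e, \nabla^3 e$ is a local basis of $p^* E'$.

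  Let $C \subseteq \bbP(E')$ be the closure of the part of $Y$ over $\bbP \setminus \Pi$.
  The previous paragraph shows that the fiber $C_x$ contains a nondegenerate irreducible curve whenever $x \in p( I^0)$.
  If $C$ is also flat over $x$, then $C_x$ has the Hilbert polynomial of a twisted cubic, and hence is a twisted cubic.
  Both conditions hold outside a subset of codimension $\geq 2$; note that $p( I^0)$ is open and contains lines, so it meets every hypersurface.

  The twisted cubics in $\bbP^3$ are parameterized by $\mathrm{PGL}_4/\mathrm{PGL}_2$, which is affine because $\mathrm{PGL}_2$ is reductive.
  By Hartogs' theorem, $C$ is therefore a smooth family of twisted cubics over all of $\bbP \setminus \Sigma$.
  The tensor product of $\calO_{\bbP(E')}(1)|_C$ with the relative canonical bundle has degree $1$ on the fibers.
  So $C \cong \bbP( \calF)$ for a vector bundle $\calF$ of rank $2$, and
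  \begin{equation} \label{eq:cube}
    E' \cong S^3 \calF \otimes \calO_{\bbP}(a) \quad\text{over } \bbP \setminus \Sigma
  \end{equation}
  for some integer $a$.

  3.) \emph{The set $\Sigma$ is empty.}
  Suppose $x \in \Sigma$. Since $\dim \Sigma \leq 2$, a general $\bbP^3$ through $x$ is transversal to $\Pi$ and meets $\Sigma$ in a finite set.
  Let $R$ be the completed local ring of this $\bbP^3$ at $x$, with $t$ defining $\Pi$, and trivialize $E$ over $R$.
  Lemma \ref{lemma:local} applies because of \eqref{eq:cube}.
  It shows that $\Lambda^2 \calM_0$ is spanned over $U_0$ by an element $\nu_0 \in \Lambda^2 R_0^4$ which is nonzero at the closed point.
  Then $\nu = g \nu_0$ for some $g \in R_0$ without zeros on $U_0$. Such a $g$ is a unit, contradicting $\nu(x) = 0$.

  4.) \emph{Chern classes.}
  We now have exact sequences of vector bundles
  \begin{gather*}
    0 \longto \calM_0 \longto E|_{\Pi} \longto \calM_0^{\dual} \longto 0,\\
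    0 \longto \calM_0^{\dual}(-1) \longto E'|_{\Pi} \longto \calM_0 \longto 0
  \end{gather*}
  on all of $\Pi \cong \bbP^4$. A vector bundle of rank $\leq 4$ on $\bbP^4$ has well-defined Chern roots in $\bbC$, obtained by factoring its Chern polynomial.
  Write those of $\calM_0^{\dual}$ as $\frac{1}{2} + z_1$ and $\frac{1}{2} + z_2$. Those of $E'|_{\Pi}$ are then
  \begin{equation*}
    -\tfrac{1}{2} \pm z_1 \qquad\text{and}\qquad -\tfrac{1}{2} \pm z_2.
  \end{equation*}
  By \eqref{eq:cube}, they form an arithmetic progression. So $z_1 = \pm 3 z_2$, up to renumbering.
  As $z_1 + z_2$ is an integer, $z_1$ and $z_2$ are real. The first sequence now yields
  \begin{equation*}
    k = c_2(E) = -( \tfrac{1}{2} + z_1)^2 - ( \tfrac{1}{2} + z_2)^2 \leq 0,
  \end{equation*}
  which is the required contradiction.
\end{proof}

\section{Trivial splitting type} \label{sec:trivial}

For the moment, we keep the assumptions and the notation of Section \ref{sec:legendrian}.
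Fix a general point $x \in \bbP$, and let $d$ be the degree of the irreducible curve $Y_x$. Our aim is to find many lines through $x$ on which $E$ contains $\calO( d+1)$.

For every $\ell \in G^0$, Lemma \ref{lemma:sections} provides a unique point $[h] \in \bbP(H)$ such that $s_h$ is a section of $E(-1)|_{\ell}$. This section has no zeros, and it spans $\calL(-1)|_{\ell}$. Let
\begin{equation*}
  \Gamma \subseteq G \times \bbP(H)
\end{equation*}
be the closure of the set of all these pairs $(\ell, [h])$. By the same lemma, $s_h$ is a nonzero section of $E(-1)|_{\ell}$ for every $(\ell, [h]) \in \Gamma$.

\begin{lemma} \label{lemma:order}
  If $(\ell, [h]) \in \Gamma$ and $x \in \ell$, then the vanishing order of $s_h$ at $x$ is divisible by $d$.
\end{lemma}
\begin{proof}
  We may assume that $s_h$ vanishes at $x$.
  Choose a map from a smooth curve germ $(\Delta, 0)$ to $\Gamma$ which sends $0$ to $(\ell, [h])$, and sends $\Delta \setminus \{0\}$ to the part over $G^0$.
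  The corresponding lines form a smooth surface $Z \to \Delta$ with special fiber $\ell$, equipped with a map $f: Z \to \bbP$.
  Formula \eqref{eq:s_h} extends $s_h$ to a section $s$ of $f^* E(-1)$, which has an isolated zero at $x \in \ell \subseteq Z$.
  It defines a rational map from $Z$ to $Y$.

  Replace $Z$ by a neighborhood of $x$ in which $s$ has no other zeros.
  Let $b: \tilde{Z} \to Z$ be a sequence of blow-ups over $x$ which turns the ideal of $s$ into $\calO( -D)$ for an exceptional divisor $D$.
  We obtain a morphism $\psi: \tilde{Z} \to Y$ such that $\psi^* \calO_{\bbP(E)}(1) \cong \calO( -D)$ near $b^{-1}(x)$.
  Write $b^* \ell = \tilde{\ell} + B$, where $\tilde{\ell}$ is the strict transform and $B$ is exceptional. Since $D \cdot b^* \ell = 0$, we have
  \begin{equation*}
    \ord_x( s_h) = D \cdot \tilde{\ell} = -D \cdot B = \deg \psi_* B.
  \end{equation*}
  The $1$-cycle $\psi_* B$ is supported on the fiber $Y_x$, so it is a multiple of this curve.
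\end{proof}

\begin{prop} \label{prop:jumping}
  The lines $\ell$ through $x$ with $H^0( \ell, E( -d-1)) \neq 0$ form a closed subset of dimension $\geq 2$ in $p^{-1}(x) \cong \bbP^4$.
\end{prop}
\begin{proof}
  The subset is closed by semicontinuity. It suffices to show that it meets a general plane $P$ in $p^{-1}(x)$.

  Let $x = [v]$, so that $p^{-1}(x) = \bbP( V/\bbC v)$. Let
  \begin{equation*}
    \Gamma_P \subseteq \bbP( V/\bbC v) \times \bbP(H)
  \end{equation*}
  be the closure of the part of $\Gamma$ over $P \cap I^0$. This is a projective surface, and each of its points defines a point of $\Gamma$.
  At a point $([w], [h])$ of $\Gamma_P$, formula \eqref{eq:s_h} gives
  \begin{equation*}
    s_h(v) = \alpha(w) h \bmod \alpha(v) H,
  \end{equation*}
  which is bilinear in $w$ and $h$. These values thus define a section $e$ of $E_x \otimes \calO(1,1)$ over $\Gamma_P$.
  Wherever $e$ is nonzero, it represents a point of $Y_x$.

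  Choose linear forms $\lambda_1, \lambda_2$ on $E_x$ without common zeros on the curve $Y_x$.
  The sections $\lambda_1(e)$ and $\lambda_2(e)$ of the ample line bundle $\calO(1,1)$ have a common zero on the surface $\Gamma_P$.
  At such a point, $e$ must vanish. We obtain a line $\ell$ in $P$ and a nonzero section $s_h$ of $E(-1)|_{\ell}$ which vanishes at $x$.
  It vanishes there to order at least $d$, by Lemma \ref{lemma:order}.
\end{proof}

\begin{thm} \label{mainthm}
  For every $k \geq 1$, every symplectic $k$-instanton bundle $E$ on $\bbP^5$ has trivial splitting type.
\end{thm}
\begin{proof}
  Otherwise the splitting type on a general line is $(1,0,0,-1)$, by Corollary \ref{cor:gap}.i.
  Then Propositions \ref{prop:degree} and \ref{prop:jumping} show that the closed subset
  \begin{equation*}
    \{ \ell \in G: H^0( \ell, E(-5)) \neq 0 \}
  \end{equation*}
  contains a family of dimension $\geq 2$ of lines through a general point of $\bbP^5$.
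  One of its irreducible components is therefore a covering family of dimension at least $2 + 5 - 1 = 6$.
  This family has codimension $\leq 2$ in $G$, and $a_1 \geq 5$ on all its lines. That contradicts Corollary \ref{cor:gap}.ii.
\end{proof}

\begin{cor}
  Let $E$ be a symplectic $k$-instanton bundle on $\bbP^5$.
  \begin{itemize}
   \item[i)] The jumping lines of $E$ are the zeros of a nonzero section of $\calO_G(k)$.
   \item[ii)] In suitable coordinates $x_0, \ldots, x_5$, the bundle $E$ is the cohomology of a self-dual monad with
    \begin{equation*}
      \alpha = \begin{pmatrix} x_0 \cdot 1_k + A\\ x_1 \cdot 1_k + B\\ Q \end{pmatrix}, \qquad AB - BA + Q^t \Omega Q = 0.
    \end{equation*}
    Here $A$ and $B$ are symmetric $k \times k$ matrices and $Q$ is a $4 \times k$ matrix, all with entries linear in $x_2, \ldots, x_5$, and $\Omega$ is the standard symplectic $4 \times 4$ matrix.
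  \end{itemize}
\end{cor}
\begin{proof}
  i) By Lemma \ref{lemma:sections}, the jumping lines are the zeros of the section $\det( \beta(v) \alpha(w))$ of $\calO_G(k)$. The theorem says that this section is nonzero.

  ii) The symplectic form on $E$ lifts to the monad. So we may assume that $W$ carries a symplectic form $\omega$, with $H' = H^{\dual}$ and $\beta$ the adjoint of $\alpha$; cf.\ \cite[Section 2]{CO}.
  Choose coordinates such that the first two basis vectors $v_0, v_1 \in V$ span a line which is not jumping.
  The bilinear form $\omega( \alpha(v_0) h, \alpha(v_1) h')$ on $H$ is symmetric because $\beta \alpha = 0$, and it is nondegenerate by Lemma \ref{lemma:sections}.
  An orthonormal basis of $H$ identifies each of the isotropic subspaces $\alpha(v_0) H$ and $\alpha(v_1) H$ with $\bbC^k$.
  Together with a symplectic basis of the orthogonal complement of their sum, this brings $\alpha$ into the stated shape.
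  The equation $\beta \alpha = 0$ then reads
  \begin{equation*}
    x_0 (B - B^t) + x_1 (A^t - A) + A^t B - B^t A + Q^t \Omega Q = 0. \qedhere
  \end{equation*}
\end{proof}

\begin{rem}
  Costa and Ottaviani \cite[Theorem 1.1]{CO} prove that the moduli space of all symplectic $k$-instanton bundles on $\bbP^{2n+1}$ is affine.
  The bundles which also satisfy the conditions of Okonek and Spindler form an open subscheme of it.
  For $n = 2$, this subscheme is the whole space by Theorem \ref{mainthm} and \cite{AO}, so it is affine as well.
\end{rem}

\begin{rem} \label{rem:limits}
  Sections \ref{sec:instantons} and \ref{sec:families} apply to all instanton bundles on $\bbP^{2n+1}$, apart from Corollary \ref{cor:gap}.
  The symplectic form and the assumption $n = 2$ are what forces $Y_x$ to be a curve.
  Without them, $Y_x$ might have higher dimension. It could then contain curves of small degree, and Lemma \ref{lemma:order} would no longer produce jumping lines of high order.
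\end{rem}

\end{document}
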